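\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}

\def\bfx{{\mathbf x}}
\def\bfz{{\mathbf z}}
\def\bfh{{\mathbf h}}
\def\bfalpha{{\boldsymbol \alpha}}
\def\bfbeta{{\boldsymbol \beta}}
\def\bfxi{{\boldsymbol \xi}}
\def\bfzeta{{\boldsymbol \zeta}}
\def\grm{{\mathfrak m}}\def\grM{{\mathfrak M}}\def\grn{{\mathfrak n}}
\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}\def\PP{{\mathbb P}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}\def\cS{{\mathcal S}}\def\cZ{{\mathcal Z}}
\def\dd{{\,{\rm d}}}
\DeclareMathOperator{\mes}{mes}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section} \numberwithin{thm}{section}
\numberwithin{lem}{section}

\begin{document}
\title[Powers of sums of three cubes]{On the asymptotic formula for Waring's problem in sums of three cubes}
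\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11P05, 11P55, 11L15}
\keywords{Waring's problem, Hardy-Littlewood method, sums of three cubes.}

\begin{abstract}
We count the representations of a large integer as a sum of $s$ $k$-th powers of sums of three positive cubes. The expected asymptotic formula is shown to hold whenever $s\geq 4k^{2}+3$, and for large $k$ whenever $s\geq 4k^{2}-\frac{3}{2}k^{4/3}$. The previous general condition was $s\geq 9k^{2}-k+2$.
\end{abstract}
\maketitle

\section{Introduction}
Additive problems over the set $\mathscr{C}$ of sums of three positive cubes are hampered by the possibility that most triples of cubes have their sums in a thin set. If $r_{3}(x)$ is the number of representations of $x$ as such a sum, this would be ruled out by Hypothesis $K^{*}$, namely the estimate
\begin{equation}\label{Kstar}
\sum_{x\leq X}r_{3}(x)^{2}\ll X^{1+\varepsilon}.
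\end{equation}
Hooley \cite{Hoo} and Heath-Brown \cite{Hea} derived (\ref{Kstar}) from conjectures on Hasse-Weil $L$-functions. Unconditionally, Hua's lemma gives the exponent $7/6$ in place of $1$, and Wooley \cite{Woo3} has shown that $\mathscr{C}$ has $\gg X^{0.91709477}$ elements up to $X$.

Waring's problem over $\mathscr{C}$ was studied by Pliego, who obtained an asymptotic formula in \cite{Pli} and considered the existence of representations for $2\leq k\leq 4$ in \cite{Pli2}. For existence alone, $O(k)$ summands now suffice, as one sees by inserting the bound $G(k)\ll k$ of Chow and Dietmann \cite{C-D} into the argument of \cite[Section 4]{Pli}. That bound relies on variables with a prescribed factorisation, and it does not yield an asymptotic formula for the number of all representations.

The present paper concerns this asymptotic formula. Fix $k\geq 2$, write $T(\bfx)=x_{1}^{3}+x_{2}^{3}+x_{3}^{3}$, and let $R(n)$ be the number of solutions of
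$$n=T(\bfx_{1})^{k}+\dots+T(\bfx_{s})^{k},\qquad \bfx_{i}\in\mathbb{N}^{3}.$$
The corresponding singular series is
$$\mathfrak{S}(n)=\sum_{q=1}^{\infty}\sum_{\substack{a=1\\ (a,q)=1}}^{q}\Big(q^{-3}\sum_{1\leq \mathbf{r}\leq q}e\big(aT(\mathbf{r})^{k}/q\big)\Big)^{s}e(-an/q).$$
Pliego \cite[Theorem 1.1]{Pli} proved that when $s\geq 9k^{2}-k+2$ one has
\begin{equation}\label{asym}
R(n)=\Gamma(4/3)^{3s}\Gamma(1+1/k)^{s}\Gamma(s/k)^{-1}\mathfrak{S}(n)n^{s/k-1}+O(n^{s/k-1-\delta})
\end{equation}
for some $\delta>0$. Our first result lowers the leading coefficient from $9$ to $4$.

\begin{thm}\label{thm1}
Let $k\geq 2$ and $s\geq 4k^{2}+3$. Then (\ref{asym}) holds for some $\delta>0$, and $\mathfrak{S}(n)\gg 1$.
\end{thm}

This also improves each of the sharper bounds for small exponents found in the appendix to \cite{Pli}:
\begin{center}
\medskip
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$k$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$\\ \hline
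\cite[Table 1]{Pli} & $24$ & $63$ & $134$ & $216$ & $316$ & $435$\\ \hline
Theorem \ref{thm1} & $19$ & $39$ & $67$ & $103$ & $147$ & $199$\\ \hline
\end{tabular}
\medskip
\end{center}

The method of \cite{Pli} fixes two of the cubes, which leaves a Weyl sum of degree $3k$. We fix $x_{1}+x_{2}$ and $x_{3}$ instead. The form $T$ is then quadratic in the remaining variable, a classical observation which underlies Linnik's work \cite{Lin} on seven cubes, and the degree drops to $2k$. The price is a large leading coefficient and a large common factor in the non-constant coefficients, and both have to be handled without loss.

Let $\tilde{G}(k)$ be the number of variables from which the asymptotic formula holds in the classical Waring problem. Bourgain \cite{Bou} and Wooley \cite[Section 14]{Woo4} proved that $\tilde{G}(k)\leq k^{2}-k+O(\sqrt{k})$, so their methods suggest a threshold $4k^{2}-O(k)$ for a sum of degree $2k$. By making further use of the third cube we save more than any multiple of $k$.

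\begin{thm}\label{thm2}
Let $k$ be sufficiently large and $s\geq 4k^{2}-\frac{3}{2}k^{4/3}$. Then (\ref{asym}) holds for some $\delta>0$, and $\mathfrak{S}(n)\gg 1$.
\end{thm}

One would like to reach $k^{2}+O(k)$, as for ordinary $k$-th powers. We note in Section \ref{sec6} that this follows from (\ref{Kstar}). We have not been able to prove it unconditionally, nor to reduce the coefficient $4$.

The proof of Theorem \ref{thm2} starts from a mean value estimate for even polynomials which uses about $4kr$ fewer variables but loses $r(r+1)/2$ in the exponent. We then add together $m$ large frequencies, each attached to a different value of $x_{3}$, and this divides the loss by $m$. The outcome resembles a theorem of Ford \cite{For}, though we obtain it from the duality argument familiar from Vinogradov's bilinear method. It requires bounds for the fibres of certain multiplication maps on the set of large frequencies. Such fibres also play a central role in \cite{C-D}. Some of ours are controlled through the growth of sums of rationals with different denominators, an idea that appears in the work of Pintz, Steiger and Szemer\'edi \cite{PSS} and of Bloom and Maynard \cite{B-M}.

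Section \ref{sec2} contains the reduction to degree $2k$ and some preliminary estimates. In Section \ref{sec3} we obtain the mean value needed for Theorem \ref{thm1}. The fibres are studied in Section \ref{sec4}, and the mean value needed for Theorem \ref{thm2} is deduced in Section \ref{sec5}. Both theorems are proved in Section \ref{sec6}.

\emph{Notation}. We put $\T=\mathbb{R}/\Z$, $e(x)=e^{2\pi ix}$ and $x_{+}=\max(x,0)$. We write $\|x\|$ for the distance from $x$ to $\Z$, $\mes$ for Lebesgue measure and $\PP$ for probability. Statements containing $\varepsilon$ are asserted for every $\varepsilon>0$. Implicit constants may depend on $k$, $s$ and $\varepsilon$, except that $O$-terms occurring in the calculation of exponents in Section \ref{sec5} have absolute constants.

\section{Preliminary estimates.}\label{sec2}
Take $P=n^{1/(3k)}$ and
$$f(\alpha)=\sum_{1\leq \bfx\leq P}e\big(\alpha T(\bfx)^{k}\big).$$
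With $u=x_{1}+x_{2}$, $v=x_{1}-x_{2}$ and $z=x_{3}$ one has
\begin{equation}\label{ident}
4T(\bfx)=4z^{3}+u^{3}+3uv^{2}.
\end{equation}
Given $u\in\mathbb{N}$ and a divisor $d$ of $3u$, we therefore consider
$$\cZ=\big\{1\leq z\leq u:\ (4z^{3}+u^{3},3u)=d\big\},\qquad b=3u/d,\qquad c_{z}=(4z^{3}+u^{3})/d.$$
Thus $b\leq 3u$, $c_{z}\leq 5u^{3}$ and $(b,c_{z})=1$ for $z\in\cZ$. Define the normalised sums
$$G_{z}(\alpha)=\frac{1}{2u+1}\sum_{|v|\leq u}e\big(\alpha(c_{z}+bv^{2})^{k}\big),\qquad g(\alpha)=g_{u,d}(\alpha)=\frac{1}{u}\sum_{z\in\cZ}G_{z}(\alpha).$$
If $z\in\cZ$ then $d\mid (6z)^{3}$, so $6z$ is a multiple of the least integer whose cube is divisible by $d$. Hence
\begin{equation}\label{Zsize}
|g(\alpha)|\leq |\cZ|/u\leq \min(1,6d^{-1/3}).
\end{equation}

\begin{lem}\label{lemred}
Let $t\geq 3k$ be an even integer, and suppose that
\begin{equation}\label{goal}
\int_{0}^{1}|g(\alpha)|^{t}\dd\alpha\ll u^{\varepsilon-3k}
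\end{equation}
uniformly in $u$ and $d$. Then
\begin{equation}\label{hua}
\int_{0}^{1}|f(\alpha)|^{t}\dd\alpha\ll P^{3t-3k+\varepsilon}.
\end{equation}
\end{lem}
\begin{proof}
The integral in (\ref{hua}) counts the solutions of an equation in $t$ triples. At the cost of a factor $3^{t}$ we may assume that the last entry of each triple is the least, so that in (\ref{ident}) one has $u\leq 2P$, $|v|\leq u$ and $1\leq z\leq u$. Admitting all such $(u,v,z)$ can only increase the count. Minkowski's inequality then gives
$$\|f\|_{t}\ll\sum_{u\leq 2P}\sum_{d\mid 3u}u^{2}\|g_{u,d}\|_{t}\ll P^{3-3k/t+\varepsilon},$$
where we used that $\alpha\mapsto d^{k}\alpha$ preserves measure on $\T$.
\end{proof}

Until the end of Section \ref{sec5} we fix $u$ and $d$, and all estimates are uniform in them. Since (\ref{goal}) is trivial for bounded $u$, we suppose that $u$ is large in terms of $k$. The function $|G_{z}|$ has period $1/b$, and the next lemma uses the variable $z$ to make up for this.

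\begin{lem}\label{lembes}
For every $\alpha$ one has $\sum_{a=1}^{b}|g(\alpha+a/b)|^{2}\ll u^{\varepsilon}$. Consequently, if $\Psi\geq 0$ is measurable and has period $1/b$, then
$$\int_{0}^{1}|g(\alpha)|^{2}\Psi(\alpha)\dd\alpha\ll u^{\varepsilon}b^{-1}\int_{0}^{1}\Psi(\alpha)\dd\alpha.$$
\end{lem}
\begin{proof}
We have $G_{z}(\alpha+a/b)=e(ac_{z}^{k}/b)G_{z}(\alpha)$. The sum is therefore at most $bu^{-2}$ times the number of pairs $z,w\in\cZ$ with $c_{z}^{k}\equiv c_{w}^{k}\pmod{b}$. Given $z$, the unit $c_{w}$ lies in one of $O(u^{\varepsilon})$ classes modulo $b$, and each class determines $(2w)^{3}$ modulo $u$. A congruence $x^{3}\equiv A\pmod{u}$ has $O(u^{\varepsilon}(A,u))$ solutions, and $(8w^{3},u)\leq 2d$. There are thus $O(u^{1+\varepsilon}d)$ pairs, and the first claim follows because $bd=3u$. For the second, average the integral over the shifts $a/b$.
\end{proof}

Our only deep input is the following case of a theorem of Wooley \cite[Theorem 1.1]{Woo4}, which extends the mean value theorem of Bourgain, Demeter and Guth \cite{BDG}. If $j_{1},\dots,j_{l}$ are distinct positive integers, then
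\begin{equation}\label{vmvt}
\int_{\T^{l}}\Big|\sum_{|v|\leq X}e(\beta_{1}v^{j_{1}}+\dots+\beta_{l}v^{j_{l}})\Big|^{l(l+1)}\dd\bfbeta\ll X^{l(l+1)/2+\varepsilon}.
\end{equation}
For $\cD\subset\{1,\dots,2k\}$, a \emph{box} in $\T^{\cD}$ will mean a product of arcs of lengths $u^{-j}$ $(j\in\cD)$. We consider sums
\begin{equation}\label{Fdef}
F(\bfbeta)=\frac{1}{u}\sum_{|v|\leq 2u}a_{v}e\Big(\sum_{j\in\cD}\beta_{j}v^{j}\Big),\qquad |a_{v}|\leq 1.
\end{equation}

\begin{lem}\label{lembox}
Let $\nu$ be a measure on $\T^{\cD}$ giving mass at most $M$ to every box.

{\rm (i)} If $\cD=\{1,2,\dots,2k\}$ and $p=2k(2k+1)$, then $\int|F|^{p}\dd\nu\ll Mu^{\varepsilon}$.

{\rm (ii)} If $\cD=\{2,4,\dots,2l\}$ and $p=(2l-r)(2l-r+1)$, where $r$ is an integer with $0\leq r\leq l$, then $\int|F|^{p}\dd\nu\ll Mu^{r(r+1)/2+\varepsilon}$.
\end{lem}
\begin{proof}
There is a product $V$ of de la Vall\'ee Poussin kernels such that $F=F*V$ and $V(\bfbeta)\ll\prod_{j\in\cD}u^{j}(1+u^{j}\|\beta_{j}\|)^{-2}$. H\"older's inequality gives $|F|^{p}\ll |F|^{p}*|V|$, and summing $|V|$ over boxes we find that
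$$\int|F|^{p}\dd\nu\ll M\Big(\prod_{j\in\cD}u^{j}\Big)\int_{\T^{\cD}}|F(\bfbeta)|^{p}\dd\bfbeta.$$
The last integral is at most $u^{-p}$ times the number of solutions of
\begin{equation}\label{system}
\sum_{i=1}^{p/2}(v_{i}^{j}-w_{i}^{j})=0\qquad (j\in\cD)
\end{equation}
with $|v_{i}|,|w_{i}|\leq 2u$. So (i) follows from (\ref{vmvt}).

In case (ii), sort the solutions by the values of the left side of (\ref{system}) for the first $l-r$ odd exponents $j$. There are $O(u^{(l-r)^{2}})$ possible tuples of values. By orthogonality, the triangle inequality and (\ref{vmvt}) with $2l-r$ exponents, each arises $O(u^{p/2+\varepsilon})$ times. Finally, $l(l+1)+(l-r)^{2}-p/2=r(r+1)/2$.
\end{proof}

\section{A mean value estimate for all exponents.}\label{sec3}
In the next two lemmata we fix $z\in\cZ$ and abbreviate $c_{z}$ to $c$ and $G_{z}$ to $G$. Put
$$\Delta=u^{-2k}b^{1-k},\qquad p_{0}=2k(2k+1),\qquad p_{1}=2k(2k-1),$$
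and note for later use that
\begin{equation}\label{Delb}
\Delta/b\leq d^{k}u^{-3k}.
\end{equation}

\begin{lem}\label{lemlift}
Let $0<Y\leq u/9$, and suppose that $\|\beta b^{j}c^{k-j}\|\leq Yu^{-2j}$ for $1\leq j\leq k$. Then $\|\beta b\|\leq Y\Delta$.
\end{lem}
\begin{proof}
Let $a_{j}$ be the integer nearest to $\beta b^{j}c^{k-j}$. For $1\leq j<k$ one has $|ba_{j}-ca_{j+1}|\leq 8Yu^{1-2j}<1$, whence $b^{k-1}a_{1}=c^{k-1}a_{k}$. As $(b,c)=1$, it follows that $b^{k-1}\mid a_{k}$. Now divide the inequality $|\beta b^{k}-a_{k}|\leq Yu^{-2k}$ by $b^{k-1}$.
\end{proof}

The second estimate below adapts the translation argument of Wooley \cite{Woo2}.

\begin{lem}\label{lemG}
For $K\geq 1$ one has the two bounds
\begin{align}
\mes\{\alpha\in\T:|G(\alpha)|\geq 1/K\}&\ll \Delta u^{1+\varepsilon}K^{p_{1}},\label{G1}\\
\mes\{\alpha\in\T:|G(\alpha)|\geq 1/K\}&\ll \Delta u^{\varepsilon}\big(u^{-1}K^{p_{0}}+K^{2p_{0}/3}\big).\label{G2}
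\end{align}
\end{lem}
\begin{proof}
Write $\Phi(v)=(c+bv^{2})^{k}=\sum_{j}A_{j}v^{2j}$, where $A_{j}=\binom{k}{j}b^{j}c^{k-j}$. If $\|\beta A_{j}\|\ll u^{-2j}$ for $1\leq j\leq k$, then Lemma \ref{lemlift} gives $\|k!b\beta\|\ll\Delta$. Such $\beta$ therefore form a set of measure $O(\Delta)$. In particular, the image of Lebesgue measure under $\alpha\mapsto(\alpha A_{1},\dots,\alpha A_{k})$ gives mass $O(\Delta)$ to every box. Lemma \ref{lembox}(ii) with $l=k$ and $r=1$ now yields (\ref{G1}).

To prove (\ref{G2}), put $C=2^{k}(k!)^{2}$, and let $N(\alpha)$ be the number of integers $1\leq l\leq u$ with $\|lCb\alpha\|\leq u\Delta/9$. For a parameter $1\leq H\leq u$, let $\grn=\{\alpha:N(\alpha)\leq u/H\}$. If $|l\theta-a|$ and $|l'\theta-a'|$ are at most $u\Delta/9$, with $l'\leq l\leq u$, then $|al'-a'l|<1$. Hence $\theta$ lies within $u\Delta/l$ of a fraction whose denominator divides $(l,l')$. It follows that
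$$\int_{0}^{1}N(\alpha)^{2}\dd\alpha\ll u\Delta\sum_{l'\leq l\leq u}\frac{(l,l')}{l}\ll u^{2+\varepsilon}\Delta,$$
and so
\begin{equation}\label{notn}
\mes(\T\setminus\grn)\ll u^{\varepsilon}H^{2}\Delta.
\end{equation}

For $1\leq h\leq u$, let $\Lambda_{h}(\alpha)\in\T^{2k}$ list the coefficients of $w,\dots,w^{2k}$ in $\alpha\Phi(w+h)$. Let $F_{\theta}$ be the sum (\ref{Fdef}) with $\cD=\{1,\dots,2k\}$ and $a_{v}=e(\theta v)$. On substituting $v=w+h$ and detecting the range of $w$ by orthogonality, we obtain
$$|G(\alpha)|\leq\int_{0}^{1}\big|F_{\theta}(\Lambda_{h}(\alpha))\big|\Big|\sum_{|v|\leq u}e(\theta v)\Big|\dd\theta.$$
Let $\nu$ be the sum over $h$ of the images under $\Lambda_{h}$ of Lebesgue measure on $\grn$. Then H\"older's inequality shows that
\begin{equation}\label{shift}
u\int_{\grn}|G(\alpha)|^{p_{0}}\dd\alpha\ll u^{\varepsilon}\sup_{\theta}\int|F_{\theta}|^{p_{0}}\dd\nu.
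\end{equation}

We claim that $\nu$ gives mass $O(u\Delta/H)$ to every box. It is enough to consider a product $\cB$ of arcs of lengths $\eta u^{-j}$, where $\eta>0$ is small in terms of $k$. Call a real polynomial of degree at most $2k$ \emph{small} if for each $j\geq 1$ its coefficient of $w^{j}$ is $O(\eta u^{-j})$ modulo $1$. This property is preserved by integer translations of size at most $u$. So if $\Lambda_{h}(\alpha)$ and $\Lambda_{h}(\alpha')$ lie in $\cB$, then $(\alpha-\alpha')\Phi(w)$ is small. By the first paragraph, each $h$ contributes $O(\Delta)$ to $\nu(\cB)$.

Next fix $h$ and $\alpha\in\grn$ with $\Lambda_{h}(\alpha)\in\cB$, and suppose that $\Lambda_{h-l}(\alpha')\in\cB$. Then $\alpha\Phi(w+l)-\alpha'\Phi(w)$ is small. Since $\Phi$ is even, the odd coefficients give
$$\Big\|\sum_{i=j}^{k}\binom{2i}{2j-1}l^{2i-2j}\,l\alpha A_{i}\Big\|\ll\eta u^{1-2j}\qquad(1\leq j\leq k).$$
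Downward induction on $j$ shows that $\|(2j)(2j+2)\cdots(2k)\,l\alpha A_{j}\|\ll\eta u^{1-2j}$, and hence $\|lC\alpha b^{j}c^{k-j}\|\ll\eta u^{1-2j}$. If $\eta$ is small enough, Lemma \ref{lemlift} gives $\|lCb\alpha\|\leq u\Delta/9$. There are therefore at most $1+2N(\alpha)\ll u/H$ choices for $l$, which proves the claim.

By (\ref{shift}) and Lemma \ref{lembox}(i), we have $\int_{\grn}|G|^{p_{0}}\dd\alpha\ll u^{\varepsilon}\Delta/H$. Together with (\ref{notn}), this bounds the measure in (\ref{G2}) by $O\big(\Delta u^{\varepsilon}(K^{p_{0}}/H+H^{2})\big)$. The choice $H=\min(u,K^{p_{0}/3})$ completes the proof.
\end{proof}

\begin{prop}\label{prop1}
For every $k\geq 2$, the estimate (\ref{hua}) holds with $t=4k^{2}+2$.
\end{prop}
\begin{proof}
We have $\min(uK^{p_{1}},u^{-1}K^{p_{0}})\leq K^{4k^{2}}$ and $2p_{0}/3\leq 4k^{2}$. The measure in Lemma \ref{lemG} is thus $O(\Delta u^{\varepsilon}K^{4k^{2}})$. Summing over dyadic $K\leq 2u$, and noting that $u^{-4k^{2}}\ll\Delta$, we get $\int_{0}^{1}|G_{z}|^{4k^{2}}\dd\alpha\ll\Delta u^{\varepsilon}$. H\"older's inequality, Lemma \ref{lembes}, (\ref{Zsize}) and (\ref{Delb}) then give
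$$\int_{0}^{1}|g|^{4k^{2}+2}\dd\alpha\leq\Big(\frac{|\cZ|}{u}\Big)^{4k^{2}}\max_{z\in\cZ}\int_{0}^{1}|g|^{2}|G_{z}|^{4k^{2}}\dd\alpha\ll d^{k-4k^{2}/3}u^{\varepsilon-3k}.$$
This implies (\ref{goal}), and Lemma \ref{lemred} applies.
\end{proof}

\section{Fibres of the set of large values.}\label{sec4}
For $K\geq 1$ put
$$\cE(K)=\{\alpha\in\T:|g(\alpha)|\geq 1/K\}.$$
The \emph{$q$-fibres} of a subset of $\T$ are its intersections with the cosets of $q^{-1}\Z/\Z$. We first treat the powers of $b$.

\begin{lem}\label{lemford}
Let $1\leq J\leq k$. Every $b^{J}$-fibre of $\cE(K)$ has $O(u^{\varepsilon}K^{4J^{2}})$ elements.
\end{lem}
\begin{proof}
The case $J=1$ follows from Lemma \ref{lembes}. Let $J\geq 2$ and $p=(2J-2)(2J-1)$. By H\"older's inequality, the periodicity of $|G_{z}|$ and Lemma \ref{lembes},
\begin{equation}\label{fib}
\sum_{a=1}^{b^{J}}|g(\alpha+a/b^{J})|^{p+2}\ll u^{\varepsilon}\max_{z\in\cZ}\sum_{a=1}^{b^{J-1}}|G_{z}(\alpha+a/b^{J})|^{p}.
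\end{equation}
Fix $\alpha$ and $z$. Then $|G_{z}(\alpha+a/b^{J})|=|F(\bfbeta_{a})|$, where $F$ is a sum (\ref{Fdef}) with $\cD=\{2,4,\dots,2J-2\}$ that does not depend on $a$, and
$$\bfbeta_{a}=\Big(a\binom{k}{j}c_{z}^{k-j}b^{j-J}\Big)_{1\leq j<J}.$$
If $\bfbeta_{a}$ and $\bfbeta_{a'}$ lie in one box, then $\|k!(a-a')c_{z}^{k-j}b^{j-J}\|<1/b$ for $1\leq j<J$. Taking $j=J-1,\dots,1$ in turn, we find that $b^{J-j}\mid k!(a-a')$. So a box contains $\bfbeta_{a}$ for at most $k!$ values $a\leq b^{J-1}$. By Lemma \ref{lembox}(ii) with $r=0$, the right side of (\ref{fib}) is $O(u^{\varepsilon})$. The lemma follows since $p+2\leq 4J^{2}$.
\end{proof}

The other moduli that we meet are products of differences of cubes, for which we use a combinatorial argument. It says that a set with a small covering number has small fibres for a typical modulus.

\begin{lem}\label{lemrand}
Let $0<\theta\leq 1$ and $\tau>2\lambda>0$ be fixed. Let $Q$ be a random positive integer with $Q\leq u^{\lambda}$ and
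\begin{equation}\label{div}
\PP(q\mid Q)\ll u^{\varepsilon}q^{-\theta}\qquad(q\geq 1).
\end{equation}
Let $\cA\subset\T$ be a Borel set covered by fewer than $u^{\mu}$ arcs of length less than $u^{-\tau}$, where $\mu>0$. Take $W\geq u^{1/k^{2}}$ and $B=W^{8/\theta}u^{\lambda\omega}$, where $\omega$ is either of the numbers
$$\omega_{1}=\frac{\mu}{\tau-\lambda},\qquad\omega_{2}=\Big(\frac{2\mu}{\tau-2\lambda}-\theta\Big)_{+}.$$
Then, for large $u$, one can attach to each value of $Q$ a Borel set $\cA(Q)\subset\cA$ whose $Q$-fibres have at most $B$ elements, in such a way that $\PP(\alpha\notin\cA(Q))\leq 1/W$ for every $\alpha\in\cA$.
\end{lem}
\begin{proof}
We claim that every finite non-empty set $\cB\subset\cA$ whose elements differ by rationals contains a point $\alpha$ with
\begin{equation}\label{claim}
\PP\big(|\cB\cap(\alpha+Q^{-1}\Z)|>B\big)\leq 1/W.
\end{equation}
Granted this, let $N_{0}$ be a common multiple of the values of $Q$, and let $\cB$ be an $N_{0}$-fibre of $\cA$. Choose $\alpha$ as in (\ref{claim}), and place it in $\cA(Q)$ precisely when $|\cB\cap(\alpha+Q^{-1}\Z)|\leq B$. Delete $\alpha$ from $\cB$ and repeat. When the first point of a given $Q$-fibre is placed in $\cA(Q)$, at most $B$ points of that fibre remain, so the sets $\cA(Q)$ have the required properties. They are Borel provided that, for $0\leq\xi<1/N_{0}$, the choices made in the fibre through $\xi$ depend only on the set $\{a:\xi+a/N_{0}\in\cA\}$.

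Suppose then that (\ref{claim}) fails for every $\alpha\in\cB$, and fix $\alpha_{0}\in\cB$. Put $L=W^{2/\theta}$. For any integer $1\leq N\leq u^{\tau}$, summing (\ref{div}) over the divisors of $N$ gives $\PP((Q,N)>L)\ll u^{\varepsilon}W^{-2}$. Hence, for every $\alpha\in\cB$, the event
\begin{equation}\label{event}
|\cB\cap(\alpha+Q^{-1}\Z)|>B\qquad\text{and}\qquad(Q,N)\leq L
\end{equation}
has probability at least $1/(2W)$. We shall find at least $u^{\mu}$ points of $\cB$ that are $u^{-\tau}$-separated, contrary to the hypothesis on $\cA$.

First let $\omega=\omega_{1}$, and write $\cB_{N}=\cB\cap(\alpha_{0}+N^{-1}\Z)$. By averaging, some value of $Q$ satisfies (\ref{event}) for at least $|\cB_{N}|/(2W)$ points $\alpha\in\cB_{N}$. A $Q$-fibre contains at most $(Q,N)\leq L$ of these points, so
$$|\cB_{NQ}|\geq\frac{B}{2WL}|\cB_{N}|\geq u^{\lambda\omega}|\cB_{N}|.$$
Starting from $N=1$ and taking $\lfloor\tau/\lambda\rfloor$ steps, we reach an integer $N\leq u^{\tau}$ with $|\cB_{N}|\geq u^{\omega(\tau-\lambda)}=u^{\mu}$, as required.

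Now let $\omega=\omega_{2}$, and put $\phi=\theta+\omega$ and $Y=u^{\tau/2-\lambda}$. Denote by $q(\alpha)$ the order of $\alpha-\alpha_{0}$ in $\T$. Given $\alpha\in\cB$ with $q(\alpha)\leq Y$, choose $Q$ conditioned on (\ref{event}) with $N=q(\alpha)$, and then choose $\alpha'$ uniformly from $\cB\cap(\alpha+Q^{-1}\Z)$. Let $\pi(\alpha,\alpha')$ be the probability of obtaining $\alpha'$.

Suppose that $\pi(\alpha,\alpha')>0$, and let $q^{*}$ be the order of $\alpha'-\alpha$. Then $q^{*}\leq u^{\lambda}$ and $(q(\alpha),q^{*})\leq L$. Comparing orders one prime at a time, we see that $q(\alpha)q^{*}=hq(\alpha')$ for a positive integer $h\leq L^{2}$. By (\ref{div}),
$$q(\alpha)^{-\phi}\pi(\alpha,\alpha')\ll u^{\varepsilon}WB^{-1}q(\alpha)^{-\phi}(q^{*})^{-\theta}\leq u^{\varepsilon}WB^{-1}u^{\lambda\omega}q(\alpha')^{-\phi}.$$
Given $\alpha'$, there are $O(L^{2}u^{\varepsilon})$ possible pairs $q(\alpha),q^{*}$, and each leaves at most $L$ choices for $\alpha$. Since $L^{3}WB^{-1}u^{\lambda\omega}\leq 1/W$, we deduce for large $u$ that
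$$\sum_{q(\alpha)\leq Y}q(\alpha)^{-\phi}=\sum_{\alpha'}\sum_{q(\alpha)\leq Y}q(\alpha)^{-\phi}\pi(\alpha,\alpha')\leq\frac{1}{2}\sum_{q(\alpha')\leq u^{\tau/2}}q(\alpha')^{-\phi}.$$
The left side is at least $1$, because $q(\alpha_{0})=1$. So the terms of the last sum with $q(\alpha')>Y$ add up to at least $1$, and there are at least $Y^{\phi}\geq u^{\mu}$ of them. Distinct fractions with denominators at most $u^{\tau/2}$ are $u^{-\tau}$-separated, and the proof is complete.
\end{proof}

From now on $k$ is large. In the rest of this section we suppose that
\begin{equation}\label{range}
K=u^{\rho/k},\qquad 0.65k^{-1/3}\leq\rho\leq 1,
\end{equation}
and we write $\cE=\cE(K)$. We also put
$$m=\big\lfloor\tfrac{1}{2}k^{2/3}\big\rfloor,\qquad J_{i}=\lfloor m/2\rfloor+i,\qquad W=K^{m+1},\qquad\rho_{1}=\frac{(k^{2}+1)\rho}{k(k-3m)}.$$
Thus $u^{1/k^{2}}\leq W\leq u^{1/2}$, and $\rho_{1}/\rho\to 1$ as $k\to\infty$. Define
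\begin{equation}\label{kappa}
(\kappa,w)=\begin{cases}\big((8\rho_{1}-1)_{+},\ 24\big)&\text{if }\rho\leq 1/5,\\[2pt]
\big(\tfrac{8}{3}\rho_{1}+(\tfrac{8}{3}\rho_{1}-1)_{+},\ 32m+8\big)&\text{if }\rho>1/5.\end{cases}
\end{equation}
Finally, let $\bfz$ be uniformly distributed on $\{1,\dots,u\}^{m}$, and set
$$Q_{i}=\prod_{l<i}\max\big(1,|z_{i}^{3}-z_{l}^{3}|\big).$$

\begin{lem}\label{lemsets}
For $1\leq i\leq m$ there are Borel sets $\cE_{i}(\bfz)\subset\cE$ such that $\PP(\alpha\notin\cE_{i}(\bfz))\ll 1/W$ for every $\alpha\in\cE$, and such that each $b^{J_{i}}Q_{i}$-fibre of $\cE_{i}(\bfz)$ has $O(K^{4J_{i}^{2}+1}W^{w}u^{i\kappa})$ elements.
\end{lem}
\begin{proof}
Since $g'(\alpha)\ll u^{3k}$, each point of $\cE$ is the centre of an arc of length $\gg u^{-3k}/K$ contained in $\cE(2K)$. The proof of Proposition \ref{prop1} gives $\mes\cE(2K)\ll u^{\varepsilon-3k}K^{4k^{2}+2}$. Taking a maximal $u^{-3k}$-separated subset of $\cE$, we see that $\cE$ is covered by fewer than $u^{\mu}=K^{4k^{2}+4}$ arcs of length $2u^{-3k}$. Put $\tau=3k-3m$. As $J_{i}\leq 3m/2$, for each integer $1\leq q\leq u^{m}$ the closed set $qb^{J_{i}}\cE$ satisfies the covering hypothesis of Lemma \ref{lemrand}. Moreover, whenever $\lambda\leq 3m$ one has
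$$\omega_{1}\leq\tfrac{4}{3}\rho_{1},\qquad\omega_{2}\leq\big(\tfrac{8}{3}\rho_{1}-\theta\big)_{+}.$$

We verify (\ref{div}) by means of the following standard fact. A monic integer polynomial of degree $j\leq 3$ has
\begin{equation}\label{roots}
O\big(q^{\varepsilon}(Xq^{-1/j}+1)\big)
\end{equation}
roots modulo $q$ in any interval of length $X$. Indeed, a root modulo a prime power $p^{h}$ lies within $p$-adic distance $p^{-h/j}$ of one of the $j$ algebraic roots. The roots modulo $q$ therefore occupy $O(q^{\varepsilon})$ classes to a modulus of size at least $q^{1/j}$.

Suppose first that $\rho\leq 1/5$. Given $z_{i}$, the factors of $Q_{i}$ are independent and at most $u^{3}$, and by (\ref{roots}) each is divisible by a given $q$ with probability $O(u^{\varepsilon}q^{-1/3})$. Summing over the factorisations of $q$, we obtain (\ref{div}) for $Q_{i}$ with $\theta=1/3$. Apply Lemma \ref{lemrand} to $\cA=b^{J_{i}}\cE$ with $\lambda=3i$ and $\omega=\omega_{2}$, and let
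$$\cE_{i}(\bfz)=\{\alpha\in\cE:b^{J_{i}}\alpha\in\cA(Q_{i})\}.$$
Bounds for fibres multiply under composition of maps, so Lemma \ref{lemford} gives the result.

Suppose next that $\rho>1/5$. Put $h_{l}=z_{l}-z_{i}$ for $l<i$, and
$$Q'=\prod_{l<i}\max(1,|h_{l}|),\qquad Q''=\prod_{l<i}(3z_{i}^{2}+3z_{i}h_{l}+h_{l}^{2}).$$
Then $Q_{i}\mid Q'Q''$. As before, $Q'$ satisfies (\ref{div}), now with $\theta=1$. We apply Lemma \ref{lemrand} to $\cA=b^{J_{i}}\cE$ and $Q'$, with $\lambda=i$ and $\omega=\omega_{2}$.

Conditional on $\bfh$, the integer $Q'$ is fixed and $z_{i}$ is uniform on an interval of $u-\max_{l\leq i}z_{l}+\min_{l\leq i}z_{l}$ integers. This number is less than $u^{1/2}$ with probability $O(u^{-1/2})$, and in that case we take $\cE_{i}(\bfz)$ to be empty. Fix any other $\bfh$. If $q\mid Q''$, then some factor of $Q''$ is divisible by a divisor $q_{0}$ of $q$ with $q^{1/m}\leq q_{0}\leq 3u^{2}$. Three times this factor is a monic quadratic in $3z_{i}$, so by (\ref{roots}) the conditional probability of this is
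$$\ll u^{\varepsilon}(q_{0}^{-1/2}+u^{-1/2})\ll u^{\varepsilon}q_{0}^{-1/4}.$$
Hence the conditional law of $Q''$ satisfies (\ref{div}) with $\theta=1/(4m)$, uniformly in $\bfh$. We apply Lemma \ref{lemrand} to $\cA_{\bfh}=Q'b^{J_{i}}\cE$ and $Q''$, with $\lambda=2i$ and $\omega=\omega_{1}$. The sets
$$\cE_{i}(\bfz)=\{\alpha\in\cE:b^{J_{i}}\alpha\in\cA(Q'),\ Q'b^{J_{i}}\alpha\in\cA_{\bfh}(Q'')\}$$
then have the required properties, as we see on multiplying the three fibre bounds.
\end{proof}

\section{A mean value estimate for large exponents.}\label{sec5}
We keep the above definitions of $m$, $J_{i}$ and $Q_{i}$, and boxes now refer to $\cD=\{2,4,\dots,2k\}$. For $\bfz\in\cZ^{m}$ abbreviate $c_{z_{i}}$ to $c_{i}$, and define $\Lambda_{\bfz}:\T^{m}\to\T^{\cD}$ by
$$\Lambda_{\bfz}(\bfalpha)=\Big(\binom{k}{j}b^{j}\sum_{i=1}^{m}\alpha_{i}c_{i}^{k-j}\Big)_{1\leq j\leq k}.$$
This lists the coefficients of $v^{2},\dots,v^{2k}$ in $\sum_{i}\alpha_{i}(c_{i}+bv^{2})^{k}$.

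\begin{lem}\label{lemker}
Let $\bfz\in\cZ^{m}$ have distinct entries. Let $\cS=\cS_{1}\times\dots\times\cS_{m}$, where $\cS_{i}\subset\T$ is a Borel set whose $b^{J_{i}}Q_{i}$-fibres have at most $B_{i}$ elements. Then for every box $\cB$ one has
$$\mes\big(\cS\cap\Lambda_{\bfz}^{-1}(\cB)\big)\ll(d/u^{3})^{km}\prod_{i=1}^{m}\frac{u^{3(i-1)}B_{i}}{Q_{i}}.$$
\end{lem}
\begin{proof}
Put $S_{j}(\bfbeta)=k!b^{j}\sum_{i}\beta_{i}c_{i}^{k-j}$. For $0\leq h\leq m$, write $\prod_{l\leq h}(X-c_{l})=\sum_{l=0}^{h}\sigma_{h,l}X^{h-l}$, so that $\sigma_{h,l}\ll u^{3l}$. Whenever $1\leq j\leq k-h$ one has the identity
\begin{equation}\label{rec}
\sum_{l=0}^{h}\sigma_{h,l}b^{h-l}S_{j+l}(\bfbeta)=k!b^{j+h}\sum_{i>h}\beta_{i}c_{i}^{k-j-h}\prod_{l\leq h}(c_{i}-c_{l}).
\end{equation}
Let $\Gamma$ be the group of $\bfzeta\in\T^{m}$ with $S_{j}(\bfzeta)=0$ in $\T$ for $J_{1}\leq j\leq k$. Let $\Omega$ be the set of $\bfxi\in\mathbb{R}^{m}$ with $|S_{j}(\bfxi)|\leq k!u^{-2j}$ for $k-m<j\leq k$. Since $c_{i}-c_{l}=4(z_{i}^{3}-z_{l}^{3})/d$ and $b=3u/d$, the Vandermonde determinant gives
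\begin{equation}\label{vol}
\mes\Omega\ll\prod_{k-m<j\leq k}(bu^{2})^{-j}\prod_{1\leq l<i\leq m}|c_{i}-c_{l}|^{-1}\ll(d/u^{3})^{km}\prod_{i=1}^{m}\frac{u^{3(i-1)}}{Q_{i}}.
\end{equation}

Suppose that $\bfbeta\in\mathbb{R}^{m}$ represents the difference of two points of $\Lambda_{\bfz}^{-1}(\cB)$. Then $S_{j}(\bfbeta)\equiv\eta_{j}\pmod{1}$ with $|\eta_{j}|\leq k!u^{-2j}$. When $h=m$ the right side of (\ref{rec}) vanishes. For $J_{1}\leq j\leq k-m$, the number $\sum_{l}\sigma_{m,l}b^{m-l}\eta_{j+l}$ is therefore an integer. It is $O(u^{m-2j})$ and $2j>m$, so it is zero. Choose $\bfxi\in\Omega$ with $S_{j}(\bfxi)=\eta_{j}$ for $k-m<j\leq k$. The sequences $S_{j}(\bfxi)$ and $\eta_{j}$ satisfy the same recurrence, so they agree for $J_{1}\leq j\leq k$, and $\bfbeta-\bfxi\in\Gamma$. Thus $\Lambda_{\bfz}^{-1}(\cB)$ lies in a translate of $\Gamma+\Omega$.

By (\ref{vol}), it remains to show that every coset of $\Gamma$ contains $O(B_{1}\cdots B_{m})$ points of $\cS$. Suppose that $\bfzeta\in\Gamma$ and $\zeta_{l}=0$ for $l>i$. Apply (\ref{rec}) with $h=i-1$, taking first $j=J_{1}$ and then $j=k-i+1$. We find that $k!\zeta_{i}\prod_{l<i}(c_{i}-c_{l})$ is annihilated by both $b^{J_{i}}c_{i}^{k-J_{i}}$ and $b^{k}$, and hence by $b^{J_{i}}$. It follows that $4^{m}k!b^{J_{i}}Q_{i}\zeta_{i}=0$. So within a given coset, once $\alpha_{m},\dots,\alpha_{i+1}$ have been chosen, there are at most $4^{m}k!B_{i}$ choices for $\alpha_{i}\in\cS_{i}$.
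\end{proof}

\begin{prop}\label{prop2}
Let $k$ be sufficiently large and $t_{0}=4k^{2}-1.51k^{4/3}$. Then (\ref{hua}) holds when $t$ is the least even integer exceeding $t_{0}$.
\end{prop}
\begin{proof}
Write $\cE=\cE(K)$ and $E=\mes\cE$. By Lemma \ref{lemred} and dyadic summation, it is enough to show that
\begin{equation}\label{target}
E\ll u^{\varepsilon-3k}K^{t_{0}}\qquad(K\geq 1).
\end{equation}
We may suppose that $E>0$, and then (\ref{Zsize}) gives $d\ll K^{3}$. Write $K=u^{\rho/k}$. When $\rho>1$ the bound (\ref{target}) is trivial, since $t_{0}\geq 3k^{2}$.

Suppose next that $\rho<0.65k^{-1/3}$. Put $t_{1}=p_{0}-\frac{20}{13}k^{4/3}$, so that $K^{p_{0}-t_{1}}\leq u$ and $t_{1}\geq 2p_{0}/3$. Let $G_{z}^{*}$ equal $|G_{z}|$ where $|G_{z}|\geq 1/(2K)$, and zero elsewhere. Then (\ref{G2}) and dyadic summation give $\int_{0}^{1}(G_{z}^{*})^{t_{1}}\dd\alpha\ll\Delta u^{\varepsilon}$. On $\cE$ one has $u^{-1}\sum_{z\in\cZ}G_{z}^{*}\geq 1/(2K)$. Hence H\"older's inequality, Lemma \ref{lembes} and (\ref{Delb}) yield
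$$E\ll K^{t_{1}+2}\max_{z\in\cZ}\int_{0}^{1}|g|^{2}(G_{z}^{*})^{t_{1}}\dd\alpha\ll u^{\varepsilon-3k}K^{t_{1}+3k+2}.$$
As $20/13>1.51$, this proves (\ref{target}) in this case.

There remains the range (\ref{range}). Consider the dual sum
$$D(v)=\frac{1}{uE}\sum_{z\in\cZ}\int_{\cE}\frac{|g(\alpha)|}{g(\alpha)}e\big(\alpha(c_{z}+bv^{2})^{k}\big)\dd\alpha.$$
Its average over $|v|\leq u$ is at least $1/K$, so the average of $|D(v)|^{m}$ is at least $K^{-m}$. Write $|D(v)|^{m}=a_{v}D(v)^{m}$ with $|a_{v}|=1$, and put
$$F(\bfbeta)=\frac{1}{2u+1}\sum_{|v|\leq u}a_{v}e\Big(\sum_{j\in\cD}\beta_{j}v^{j}\Big).$$
This has the shape (\ref{Fdef}), and $|F|\leq 1$. Expanding $D(v)^{m}$, we obtain
\begin{equation}\label{tensor}
K^{-m}\leq\frac{1}{(uE)^{m}}\sum_{\bfz\in\cZ^{m}}\int_{\cE^{m}}\big|F(\Lambda_{\bfz}(\bfalpha))\big|\dd\bfalpha.
\end{equation}

Regard $(\bfz,\bfalpha)$ as uniformly distributed on $\{1,\dots,u\}^{m}\times\cE^{m}$. We discard three kinds of event, each of probability $O(1/W)$. The first is that two entries of $\bfz$ coincide. The second is that $\alpha_{i}\notin\cE_{i}(\bfz)$ for some $i$, with the sets of Lemma \ref{lemsets}. The third is that $Q_{i}<u^{3(i-1)}W^{-6}$ for some $i$. To bound the probability of the last, note that $|z_{i}^{3}-z_{l}^{3}|\geq|z_{i}-z_{l}|^{3}$. Conditioning on $z_{i}$ then shows that $(u^{3(i-1)}/Q_{i})^{1/6}$ has bounded expectation, and Markov's inequality applies.

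Since $W=K^{m+1}$ and $K$ is large, the discarded events contribute at most $K^{-m}/2$ to (\ref{tensor}). So there is some $\bfz\in\cZ^{m}$, with distinct entries and with $Q_{i}\geq u^{3(i-1)}W^{-6}$ for all $i$, such that the set $\cS=\prod_{i}\cE_{i}(\bfz)$ satisfies
$$\int_{\cS}\big|F(\Lambda_{\bfz}(\bfalpha))\big|\dd\bfalpha\geq\tfrac{1}{2}K^{-m}E^{m}.$$
Take $r=\lfloor 4\rho m\rfloor$ and $p=(2k-r)(2k-r+1)$. Since $\mes\cS\leq E^{m}$, H\"older's inequality and Lemmata \ref{lembox}(ii), \ref{lemsets} and \ref{lemker} give
\begin{align*}
K^{-mp}E^{m}&\ll\int_{\cS}\big|F(\Lambda_{\bfz}(\bfalpha))\big|^{p}\dd\bfalpha\\
&\ll u^{r(r+1)/2+\varepsilon}(d/u^{3})^{km}\prod_{i=1}^{m}K^{4J_{i}^{2}+1}W^{w+6}u^{i\kappa}.
\end{align*}
We take $m$-th roots, recalling that $u=K^{k/\rho}$ and $d\ll K^{3}$, and noting that $\sum_{i}J_{i}^{2}=\frac{13}{12}m^{3}+O(m^{2})$. The result is $E\ll u^{-3k}K^{t_{2}}$, where
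$$t_{2}=p+\frac{k}{2\rho}\Big(\frac{r(r+1)}{m}+\kappa(m+1)\Big)+\frac{13}{3}m^{2}+w(m+1)+O(k).$$
Our choice of $r$ gives $p\leq 4k^{2}-16\rho km+16\rho^{2}m^{2}+6k$ and $kr(r+1)/(2\rho m)\leq 8\rho km+2k$. Therefore
\begin{equation}\label{t2}
t_{2}\leq 4k^{2}-8\rho km+\frac{\kappa k(m+1)}{2\rho}+\Big(\frac{13}{3}+16\rho^{2}\Big)m^{2}+w(m+1)+O(k).
\end{equation}

If $\rho\leq 1/9$, then (\ref{kappa}) gives $\kappa=0$ and $w=24$ for large $k$. Also $16\rho^{2}m^{2}=o(\rho km)$ as $k\to\infty$. The lower bound for $\rho$ in (\ref{range}) then shows that
$$t_{2}\leq 4k^{2}-\big(\tfrac{13}{5}-\tfrac{13}{12}+o(1)\big)k^{4/3}.$$
This is at most $t_{0}$, because $\frac{13}{5}-\frac{13}{12}=\frac{91}{60}>1.51$.

If $1/9<\rho\leq 1/5$, then both $16\rho^{2}$ and $16\rho^{2}-(8\rho-1)=(1-4\rho)^{2}$ are at least $1/25$. If $1/5<\rho\leq 1$, then
$$16\rho^{2}-\tfrac{8}{3}\rho\geq\tfrac{8}{75}\qquad\text{and}\qquad 16\rho^{2}-\big(\tfrac{16}{3}\rho-1\big)\geq\tfrac{5}{9}.$$
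In both cases (\ref{kappa}) yields $\kappa\leq 16\rho^{2}-1/30$ for large $k$, and (\ref{t2}) gives $t_{2}\leq 4k^{2}-km/60+O(m^{2})$. As $km$ has order $k^{5/3}$ and $m^{2}$ has order $k^{4/3}$, we again have $t_{2}\leq t_{0}$. This proves (\ref{target}).
\end{proof}

\section{The asymptotic formula for $R(n)$.}\label{sec6}
By orthogonality, $R(n)=\int_{0}^{1}f(\alpha)^{s}e(-\alpha n)\dd\alpha$. Let $\grM$ be the set of $\alpha\in[0,1)$ for which $|q\alpha-a|\leq P^{1/2}/n$ for some coprime $a$ and $q$ with $0\leq a\leq q\leq P^{1/2}$, and let $\grm=[0,1)\setminus\grM$.

We take the major arc analysis from \cite{Pli}. Proposition 3 of that paper (in its Section 6), with $\xi=1/2$, states that $\int_{\grM}f(\alpha)^{s}e(-\alpha n)\dd\alpha$ equals the right side of (\ref{asym}) whenever $s\geq\max(5,k+2)$. Proposition 2 (in its Section 4) states that for such $s$ one has $\mathfrak{S}(n)\gg 1$, provided that $s$ satisfies the local conditions of \cite[Lemma 4.2]{Pli}. All of these conditions hold when $s\geq 4k$.

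\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Under the hypotheses of either theorem we have $s\geq 4k$, and Proposition \ref{prop1} or Proposition \ref{prop2} supplies an integer $t\leq s-1$ for which (\ref{hua}) holds. If $\alpha\in\grm$, Dirichlet's theorem gives coprime $a$ and $q$ with $P^{1/2}<q\leq P^{3k-1/2}$ and $|\alpha-a/q|\leq q^{-2}$. The polynomial $T(\bfx)^{k}$ is monic of degree $3k$ in $x_{1}$, so Weyl's inequality \cite[Lemma 2.4]{Vau} yields $f(\alpha)\ll P^{3-\sigma+\varepsilon}$ with $\sigma=2^{-3k}$. Consequently
$$\int_{\grm}|f(\alpha)|^{s}\dd\alpha\leq\sup_{\alpha\in\grm}|f(\alpha)|^{s-t}\int_{0}^{1}|f(\alpha)|^{t}\dd\alpha\ll P^{3s-3k-\sigma+\varepsilon}.$$
Since $P^{3s-3k}=n^{s/k-1}$, both theorems follow.
\end{proof}

We end with the conditional statement made in the introduction, which follows the argument of the appendix to \cite{Pli}. Let $t=k(k+1)$ and $X=3P^{3}$. The weighted form of Vinogradov's mean value theorem \cite[Corollary 1.4]{Woo4}, summed over the values of the power sums of degree less than $k$, gives
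$$\int_{0}^{1}|f(\alpha)|^{t}\dd\alpha\ll X^{k(k-1)/2+\varepsilon}\Big(\sum_{x\leq X}r_{3}(x)^{2}\Big)^{t/2}.$$
Under the unproved hypothesis (\ref{Kstar}) this is (\ref{hua}), and the argument above then gives (\ref{asym}) for $s\geq k^{2}+k+1$.

\end{document}
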